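\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption $\langle$A$\rangle$}
\newtheorem*{assB}{Assumption $\langle$B$\rangle$}
\newtheorem*{assC}{Assumption $\langle$C$\rangle$}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
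\newcommand{\Holes}{\mathfrak H}
\newcommand{\var}{\mathrm{Var}_{\sfd}}
\newcommand{\varC}{\mathrm{Var}_{\sfd,\sfc}}
\newcommand{\Gap}{\mathrm{GapVar}_{\delta}}
\newcommand{\Trc}{\mathrm{Trc}}
\newcommand{\Csd}{\mathrm C_{\sigma,\sfd}}
\newcommand{\Ju}{\mathrm J_u}
\newcommand{\hyp}[1]{\textup{$\langle$#1$\rangle$}}

\title{A short proof of the convergence of the\\
Viscous Incremental Minimization Scheme\\
to Visco-Energetic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Minotti and
Savar\'e on the convergence of the viscously corrected Incremental
Minimization Scheme to a Visco-Energetic solution, under their general
metric-topological assumptions.

The whole discrete trajectory is parametrized by time plus dissipated
energy. An inequality between pairs of points then produces a single
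limit path, which contains the solution and all its jump transitions.
One energy inequality along paths completes the argument.

Two examples show that the original statement needs two provisos:
transitions must have bounded energy, and a degenerate dissipation may
vanish on the initial jump from an unstable datum.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Time discretization is the standard way to construct evolutions of a
rate-independent system $(X,\cE,\sfd)$, where $\cE$ is a
time-dependent energy and $\sfd$ measures dissipation. Minimizing
their sum at each step leads to Energetic solutions
\cite{MT,MM,MR}. Minotti and Savar\'e \cite{MS} studied the scheme
\begin{equation}\label{IM}
 U^{n}\in\operatorname*{argmin}_{y\in X}
 \big\{\cE(t^{n},y)+\sfD(U^{n-1},y)\big\},\qquad \sfD:=\sfd+\delta,
 \tag{IM$_{\sfd,\delta}$}
\end{equation}
in which a further term $\delta$, for instance $\frac\mu2\sfd^2$,
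discourages long steps. A correction of this kind had been used for
fracture in \cite{DT}. Their main result \cite[Theorem 3.9]{MS}
identifies the limits of \eqref{IM} as \emph{Visco-Energetic} (VE)
solutions. Our purpose is to give a simpler proof of it.

\paragraph{\emph{Visco-Energetic solutions.}}
A state $x$ is stable at time $t$ if the residual
\begin{equation}\label{eq:R}
 \cR(t,x):=\cE(t,x)-\inf_{y\in X}\big\{\cE(t,y)+\sfD(x,y)\big\}\ge0
\end{equation}
vanishes. A VE solution is stable away from its jumps, and it satisfies
an energy balance in which each jump is charged the least cost $\sfc$
of a transition between its ends. Transitions are curves defined on
arbitrary compact subsets of $\R$. Their cost adds up the
$\sfd$-variation, the values of $\delta$ across the holes of the
domain, and the residuals of the states visited.

\paragraph{\emph{The known proof.}}
The argument of \cite{MS} works on two levels. On the time interval it
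needs a Helly-type theorem with an extension procedure for regulated
curves (Lemma 2.4 and Theorem 7.2 there) and a lower energy estimate
(Lemma 6.2, Theorem 6.5). At each jump it needs a rescaling lemma,
semicontinuity theorems for the three parts of the cost, a second
compactness theorem based on the $\Gamma$-convergence of the residuals
(Lemma 5.1, Theorems 5.3 and 5.4), and a second lower energy estimate
(Lemma 6.1, Theorem 6.3). Later work on VE solutions
\cite{RS,Rossi,DRST} builds on this theory, and we know of no other
proof.

\paragraph{\emph{Parametrization by the dissipated energy.}}
We work on one level only. The $n$-th iterate is placed at the parameter
\[
 s^n:=t^n+\sum_{j<n}\Big(\sfD(U^j,U^{j+1})+\cR(t^{j+1},U^j)\Big).
\]
Since the residual is included, an unstable iterate is followed by a gap
at least as long as its residual. In the limit, unstable states
therefore occupy isolated parameters, where no continuity has to be
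proved. Moreover, the whole cost is bounded by the length of the
parameter interval, and this bound can be checked on two points at a
time (Lemma \ref{le:two}).

A diagonal extraction thus gives a path $s\mapsto(\sft(s),\vartheta(s))$
satisfying the upper energy estimate. The lower estimate is proved once,
for all paths (Theorem \ref{thm:lower}); transitions are the paths with
constant $\sft$. The solution is $\vartheta$ composed with a right
inverse of $\sft$, and its one-sided limits and optimal transitions can
be read off from $\vartheta$. We need no extension of regulated curves,
no $\Gamma$-convergence, no compactness argument at the jumps, and no
semicontinuity of $\sfc$.

\paragraph{\emph{Earlier ideas used here.}}
Resolving jumps by an arclength parameter is the approach to vanishing
viscosity of Efendiev and Mielke \cite{EM} and of Mielke, Rossi and
Savar\'e \cite{MRS}; Knees \cite{Knees} applies it to discrete schemes
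converging to Balanced Viscosity solutions. For VE solutions,
reparametrizations and limits of curves on varying domains are used at
individual jumps in \cite[Section 5]{MS} and \cite{RS}. Selections from
limits of graphs occur in \cite{ARS}, for singularly perturbed gradient
flows. The elementary facts of Sections \ref{ss:elem} and
\ref{ss:discrete} come from \cite{MS} and are reproved here. The case
distinction in Theorem \ref{thm:lower} is modelled on
\cite[Lemma 6.1]{MS}. Deducing convergence of the energies from matching
upper and lower estimates is classical \cite{MM,MR}.

\paragraph{\emph{Scope of the result.}}
We keep the assumptions of \cite{MS}, including their alternative
condition on the power. In particular $X$ need not be metrizable, and
$\sfd$ may be asymmetric, degenerate, infinite and merely lower
semicontinuous. Read literally, the statement in \cite{MS} is false in
two borderline situations. Remark \ref{rem:provisos} describes the
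corresponding provisos, which are the only differences between that
statement and ours.

\paragraph{\emph{Plan of the paper.}}
Section \ref{sec:prel} fixes the setting, and Section \ref{sec:VE}
states the main Theorem \ref{thm:main}. The examples of Section
\ref{sec:ex} explain the provisos and are not used afterwards.
\textbf{The proof occupies Sections \ref{sec:lower} and
\ref{sec:conv}.}

\section*{List of notation}
\begin{tabular}{ll}
$E^-,\ E^+,\ \Holes(E)$ & minimum, maximum and holes of a compact set $E\subset\R$\\
$\cP,\ \cF,\ \cR$ & power, perturbed energy and residual, Section \ref{ss:ass}\\
$\Trc,\ \sfc,\ \varC$ & transition cost, jump cost and augmented variation, Section \ref{ss:cost}\\
$\gamma=(\sft,\vartheta),\ L,\ p$ & a path, its cost and its power, Section \ref{sec:lower}\\
$z^n_k,\ \Gamma,\ \Gamma^*$ & discrete nodes, their limits and their cluster points, Section \ref{sec:conv}
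\end{tabular}

\section{Notation, assumptions and preliminary results}\label{sec:prel}

\subsection{The metric-topological setting}

Throughout, $(X,\sigma)$ is a first countable Hausdorff space,
$x_o\in X$ and $T>0$. Convergence in $X$ always refers to $\sigma$. The
functions $\sfd,\delta:X\times X\to[0,\infty]$ are lower semicontinuous
(l.s.c.) and vanish on the diagonal, $\sfD=\sfd+\delta$, and
\[
 \sfd(x_o,x)<\infty,\qquad \sfd(x,z)\le\sfd(x,y)+\sfd(y,z)
 \qquad\text{for all }x,y,z\in X.
\]
For $E\subset\R$ and $\vartheta:E\to X$, the variation
$\var(\vartheta,E)$ is the supremum of
$\sum_j\sfd(\vartheta(s_{j-1}),\vartheta(s_j))$ over the finite
increasing sequences in $E$. It is additive when $E$ is split at one of
its points. If $E$ is compact and nonempty, we put $E^-:=\min E$ and
$E^+:=\max E$. The connected components of $[E^-,E^+]\setminus E$ are the
\emph{holes} of $E$, and $\Holes(E)$ is the set of holes. We write
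$\vartheta\in\Csd(E,X)$ if $\vartheta$ is continuous and
$\sfd(\vartheta(a),\vartheta(b))\to0$ uniformly as $b-a\downarrow0$.

A curve $u:[0,T]\to X$ is \emph{regulated} if it has one-sided limits
$u(t\pm)$ everywhere and
\[
 \lim_{r\uparrow t}\sfd(u(r),u(t-))=0,\qquad
 \lim_{r\downarrow t}\sfd(u(t+),u(r))=0.
\]
For every function on $[0,T]$ we use the convention $u(0-):=u(0)$,
$u(T+):=u(T)$. The jump set $\Ju$ consists of the times at which
$u(t-),u(t),u(t+)$ are not all equal. We call $u$
\emph{nondegenerate at $t$} if
\begin{equation}\label{eq:nondeg}
 \sfd(u(t-),u(t))=0\ \Rightarrow\ u(t-)=u(t),\qquad
 \sfd(u(t),u(t+))=0\ \Rightarrow\ u(t)=u(t+).
\end{equation}

\subsection{The energy functional and the viscous correction}\label{ss:ass}

Let $\cE,\cP:[0,T]\times X\to\R$ be given, and let
$\cF(t,x):=\cE(t,x)+\sfd(x_o,x)+F_o$ for a constant $F_o\ge0$. With
$\cR$ as in \eqref{eq:R}, we call $(t,x)$ \emph{stable} if $\cR(t,x)=0$.
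By definition,
\begin{equation}\label{eq:Rineq}
 \cE(t,x)\le\cE(t,y)+\sfD(x,y)+\cR(t,x)\qquad\text{for all }t,x,y.
\end{equation}
The following hypotheses are those of \cite{MS}.

\begin{assA}\leavevmode
\begin{itemize}
\item[\hyp{A.1}] The sets $\{\cF\le C\}\subset[0,T]\times X$ are
sequentially compact, and $\cE$ is l.s.c.\ on each of them.
\item[\hyp{A.2}] $\cP$ is upper semicontinuous on each set $\{\cF\le C\}$.
Moreover $|\cP|\le C_P\cF$ for some $C_P>0$, and for all $(t,x)$
\begin{equation}\label{eq:super}
 \liminf_{r\uparrow t}\frac{\cE(t,x)-\cE(r,x)}{t-r}\ge\cP(t,x)\ge
 \limsup_{r\downarrow t}\frac{\cE(r,x)-\cE(t,x)}{r-t}.
\end{equation}
\end{itemize}
The upper semicontinuity in \hyp{A.2} may be replaced by:
\begin{itemize}
\item[\hyp{A.2'}] If $(t_j,x_j)\to(t,x)$ and $\sup_j\cF(0,x_j)<\infty$,
then $\sfd(x_j,y)\to\sfd(x,y)$ for all $y$. If in addition
$\cE(t_j,x_j)\to\cE(t,x)$, then $\limsup_j\cP(t_j,x_j)\le\cP(t,x)$.
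\end{itemize}
\end{assA}

\begin{assB}\leavevmode
\begin{itemize}
\item[\hyp{B.1}] If $\sfd(x,y)=0$, then $\delta(z,y)\le\delta(z,x)$ and
$\delta(x,z)\le\delta(y,z)$ for all $z$.
\item[\hyp{B.2}] If $x_j\to x$, $\sup_j\cF(0,x_j)<\infty$ and
$\sfd(x_j,x)\to0$, then $\delta(x_j,x)\to0$.
\item[\hyp{B.3}] If $(t,x)$ is stable and $\eps>0$, there are $\eta>0$ and
a neighborhood $V$ of $x$ such that
\[
 \cE(r,y)\le\cE(r,x)+(1+\eps)\,\sfd(y,x)
\]
for all stable $(r,y)$ with $t-\eta<r\le t$, $y\in V$ and $\sfd(y,x)\le\eta$.
\end{itemize}
\end{assB}

\begin{assC}\leavevmode
\begin{itemize}
\item[\hyp{C.1}] $\cR$ is l.s.c.\ on each set $\{\cF\le C\}$; equivalently,
the sets $\{\cR\le Q\}\cap\{\cF\le C\}$ are closed.
\item[\hyp{C.2}] If $(t,x)$ and $(t,y)$ are stable and $\sfd(x,y)=0$, then $x=y$.
\end{itemize}
\end{assC}

\subsection{Elementary consequences}\label{ss:elem}

From now on \hyp A, \hyp B and \hyp C are in force. For fixed $x$, the
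function $\cF(\cdot,x)$ is l.s.c.\ by \hyp{A.1} and upper semicontinuous
by \eqref{eq:super}. Hence it is continuous, $\cP(\cdot,x)$ is bounded,
and the bounds \eqref{eq:super} on the Dini derivatives make
$\cE(\cdot,x)$ Lipschitz. Together with Gronwall's lemma this gives
\begin{equation}\label{eq:time}
 \cE(t,x)-\cE(r,x)=\int_r^t\cP(\rho,x)\rmd\rho,\qquad
 \cF(t,x)\le \mathrm e^{C_P|t-r|}\cF(r,x).
\end{equation}
By a \emph{sublevel} we mean a set $K=\{x:\cF(0,x)\le C\}$. It is
sequentially compact. On $[0,T]\times K$ the function $\cF$ is bounded,
so there $\cE$ and $\cR$ are l.s.c., $\cE$ and $\cP$ are bounded, and
$\cE$ is uniformly Lipschitz in time. By the triangle inequality,
minimizing sequences in \eqref{eq:R} stay in a sublevel. Thus the infimum
is attained and \eqref{IM} is solvable. Finally, \hyp{B.1} and the
triangle inequality give
\begin{equation}\label{eq:B1}
 \sfd(x,y)=0\quad\Rightarrow\quad
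 \sfD(z,y)\le\sfD(z,x),\quad\sfD(x,z)\le\sfD(y,z)\quad\text{for all }z.
\end{equation}

\begin{lemma}\label{le:elem}\leavevmode
\begin{enumerate}[i)]
\item If $(t,x)$ is stable, $y\ne x$ and $\sfd(x,y)=0$, then $(t,y)$ is
unstable and $\cE(t,x)<\cE(t,y)$.
\item Let $x_j\to x$ in a sublevel, $t_j\to t$, $r_j\to t$ and
$\cR(t_j,x_j)\to0$. Then $(t,x)$ is stable and
$\limsup_j\cP(r_j,x_j)\le\cP(t,x)$. If also $\sfd(x_j,x)\to0$, then
$\cE(r_j,x_j)\to\cE(t,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The pair $(t,y)$ is unstable by \hyp{C.2}. So for some $z$, using
\eqref{eq:B1},
\[
 \cE(t,y)>\cE(t,z)+\sfD(y,z)\ge\cE(t,z)+\sfD(x,z)\ge\cE(t,x).
\]
ii) Stability follows from \hyp{C.1}. If $\sfd(x_j,x)\to0$, then
\eqref{eq:Rineq} and \hyp{B.2} give
$\cE(t_j,x_j)\le\cE(t_j,x)+o(1)$. The energies then converge, because
$\cE$ is l.s.c.\ and uniformly Lipschitz in time. The claim on $\cP$ is
immediate under \hyp{A.2}. Under \hyp{A.2'} we always have
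$\sfd(x_j,x)\to0$, so it follows from the convergence of the energies.
\end{proof}

\section{Visco-Energetic (VE) solutions}\label{sec:VE}

\subsection{Transition costs and augmented total variation}\label{ss:cost}

\begin{definition}[Transitions and jump cost]\label{def:cost}
A \emph{transition} from $x$ to $y$ is a map $\vartheta\in\Csd(E,X)$ on a
compact set $E\subset\R$, with values in a sublevel, such that
$\vartheta(E^-)=x$ and $\vartheta(E^+)=y$. Its cost at time $t$ is
\begin{gather*}
 \Trc(t,\vartheta,E):=\var(\vartheta,E)+\Gap(\vartheta,E)
 +\sum_{s\in E\setminus\{E^+\}}\cR(t,\vartheta(s)),\\
 \text{where}\quad
 \Gap(\vartheta,E):=\sum_{(a,b)\in\Holes(E)}\delta(\vartheta(a),\vartheta(b)).
\end{gather*}
The \emph{jump cost} $\sfc(t,x,y)$ is the infimum of
$\Trc(t,\vartheta,E)$ over all transitions from $x$ to $y$.
\end{definition}

Clearly $\sfc\ge\sfd$ and $\sfc(t,x,x)=0$. For a regulated curve $u$ of
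finite variation we put $\Delta(r,x,y):=\sfc(r,x,y)-\sfd(x,y)$ and
\begin{equation}\label{eq:varC}
 \varC(u,[0,t]):=\var(u,[0,t])+\sum_{0<r\le t}\Delta(r,u(r-),u(r))
 +\sum_{0\le r<t}\Delta(r,u(r),u(r+)).
\end{equation}

\subsection{Existence of VE solutions}

\begin{definition}[VE solutions]
A regulated curve $u:[0,T]\to X$ of finite variation is a
\emph{VE solution} if
\begin{equation}\label{S}
 (t,u(t))\text{ is stable for all }t\in[0,T]\setminus\Ju, \tag{S$_\sfD$}
\end{equation}
and for all $t\in[0,T]$
\begin{equation}\label{E}
 \cE(t,u(t))+\varC(u,[0,t])=\cE(0,u(0))+\int_0^t\cP(r,u(r))\rmd r.
 \tag{E$_{\sfd,\sfc}$}
\end{equation}
\end{definition}

Consider partitions $0=t^0_k<\dots<t^{N_k}_k=T$ whose largest step tends
to $0$ as $k\to\infty$. Let $(U^n_k)_{n=0}^{N_k}$ solve \eqref{IM} on the
$k$-th partition. Put $\overline U_k(0):=U^0_k$ and
$\overline U_k(t):=U^n_k$ for $t\in(t^{n-1}_k,t^n_k]$.

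\begin{theorem}[Convergence of the scheme and existence of VE solutions]
\label{thm:main}
Assume \hyp A, \hyp B, \hyp C, let $u_0\in X$, and suppose that
\begin{equation}\label{eq:data}
 \sup_k\sfd(x_o,U^0_k)<\infty,\qquad U^0_k\to u_0,\qquad
 \cE(0,U^0_k)\to\cE(0,u_0).
\end{equation}
Then there is a VE solution $u$ with $u(0)=u_0$ such that, along a
subsequence,
\begin{equation}\label{eq:conv}
 \overline U_k(t)\to u(t),\qquad\cE(t,\overline U_k(t))\to\cE(t,u(t))
 \qquad\text{for all }t\in[0,T].
\end{equation}
The curve $u$ is nondegenerate at every $t>0$. It is nondegenerate at
$t=0$ as well if
\begin{equation}\label{eq:u0}
 \sfd(u_0,y)=0\quad\Rightarrow\quad\cE(0,u_0)\le\cE(0,y),
\end{equation}
in particular if $(0,u_0)$ is stable or $\sfd$ separates the points of $X$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:provisos}
This is \cite[Theorem 3.9]{MS} with two provisos.
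\begin{enumerate}[a)]
\item In \cite{MS}, \eqref{eq:nondeg} is part of the definition of a
regulated curve, so it is asserted at $t=0$ for every $u_0$. Example
\ref{ex:1} shows that this can fail without \eqref{eq:u0}.
\item The definition of $\sfc$ in \cite{MS} does not mention that a
transition lies in a sublevel. The proof of \cite[Theorem 6.3]{MS} uses
this when it applies \hyp{B.2} along the transition, and Example
\ref{ex:2} shows that \eqref{E} can fail otherwise. For the usual
corrections the two definitions agree, by Proposition \ref{prop:auto}.
\end{enumerate}
\end{remark}

The proof has three parts.
\begin{itemize}
\item We establish the lower energy estimate along paths (Section
\ref{sec:lower}). This is the only use of \hyp{B.3}.
\item We construct a limit path and show that the estimate is an equality
along it (Sections \ref{ss:discrete}--\ref{ss:balance}).
\item We return to the time variable (Section \ref{ss:end}).
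\end{itemize}

\section{Examples}\label{sec:ex}

\subsection{Two borderline cases}

In both examples $X\subset\R$ has the Euclidean topology, $x_o=0$,
$F_o=0$, $\cP=0$ and $U^0_k=u_0=1$.

\begin{example}[A degenerate initial jump]\label{ex:1}
Let $X=\{0,1\}$, $\sfd=\delta=0$ and $\cE(t,x)=x$. The only stable state
is $0$, and all the assumptions hold. The scheme gives $u(0)=1$ and
$u(t)=0$ for $t>0$, so \eqref{eq:nondeg} fails at $t=0$.
\end{example}

\begin{example}[A cheap transition with unbounded energy]\label{ex:2}
Let $X=\{0\}\cup\{2^{-n}:n\ge0\}$, $\sfd(x,y)=|x-y|$, and
\[
 \cE(t,x)=\begin{cases}2x+2/x&\text{if }x\neq0,\\0&\text{if }x=0,\end{cases}
 \qquad
 \delta(x,y)=\begin{cases}2/x&\text{if }x\ne0,\ y\notin\{x,x/2\},\\
 0&\text{otherwise.}\end{cases}
\]
Both functions are l.s.c.\ and the sublevels are finite, so \hyp A,
\hyp{B.1} and \hyp{B.2} hold. For $x,y\ne0$ we have $2y+|x-y|>x$ and
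$2/y+\delta(x,y)\ge2/x$, hence
\[
 \cE(t,y)+\sfD(x,y)>x+2/x=\cE(t,0)+\sfD(x,0).
\]
Thus $0$ is always the unique minimizer in \eqref{eq:R}, and
$\cR(t,x)=x$. This gives \hyp{C.1}; \hyp{B.3} and \hyp{C.2} hold because
only $0$ is stable.

Again $u(0)=1$ and $u(t)=0$ for $t>0$, so \eqref{E} says that
$\sfc(0,1,0)=\cE(0,1)=4$. However, the map $\vartheta(s)=-s$ on $E=-X$
belongs to $\Csd(E,X)$, joins $1$ to $0$, and has
\[
 \Trc(0,\vartheta,E)=1+0+\sum_{n\ge0}2^{-n}=3.
\]
If it were admitted as a transition, the limit of the scheme would
violate \eqref{E}.
\end{example}

\subsection{Corrections for which the energy bound is automatic}

\begin{proposition}\label{prop:auto}
Let $t\in[0,T]$, and suppose that $\sup_j\cE(t,x_j)<\infty$ whenever
\begin{equation}\label{eq:H}
 x_j\to x,\qquad\sup_j\sfd(x_o,x_j)<\infty,\qquad
 \sfd(x_j,x)\to0,\qquad\cR(t,x_j)\to0 .
\end{equation}
Then every $\vartheta\in\Csd(E,X)$ with $\Trc(t,\vartheta,E)<\infty$ takes
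its values in a sublevel.
\end{proposition}
\begin{proof}
Since $\sfd(x_o,\vartheta)$ is bounded, it suffices to bound
$e:=\cE(t,\vartheta)$ from above. Let $b$ be the infimum of the $a\in E$
such that $e$ is bounded on $E\cap[a,E^+]$. Inequality \eqref{eq:clower}
below gives $e(a)\le e(E^+)+\Trc(t,\vartheta,E)$ for all $a>b$ in $E$, so
$e$ is bounded on $E\cap[b,E^+]$. If $b>E^-$, then $e$ is also bounded on
$E\cap[a,b]$ for some $a<b$ in $E$. Indeed, this is obvious if $b$ is the
right end of a hole, and otherwise every sequence $\vartheta(s_j)$ with
$s_j\uparrow b$ satisfies \eqref{eq:H}. This contradicts the choice of
$b$, so $b=E^-$.
\end{proof}

By \eqref{eq:Rineq}, the hypothesis holds as soon as \eqref{eq:H} implies
$\delta(x_j,x)\le\frac12\cE(t,x_j)+C$ for large $j$. This is the case if
\hyp{B.2} holds without its energy bound, for example if $\delta=h(\sfd)$
with $h(0+)=0$ or if $\delta$ is continuous. It is also the case for the
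Allen--Cahn model of \cite[Section 4.3]{MS}, by the inequality
$\|x\|_{L^2}^2\le\eps\|\nabla x\|_{L^2}^2+C_\eps\|x\|_{L^1}^2$.

\section{The energy inequality along paths}\label{sec:lower}

Let $E\subset\R$ be compact and
$\gamma=(\sft,\vartheta):E\to[0,T]\times X$. For $a\le b$ in $E$ set
\[
 L(a,b):=\var(\vartheta,E\cap[a,b])+\Gap(\vartheta,E\cap[a,b])
 +\sum_{s\in E\cap[a,b)}\cR(\gamma(s)).
\]
Then $L(a,c)=L(a,b)+L(b,c)$ for $a\le b\le c$. If $L(E^-,E^+)<\infty$, the
residuals are summable, so that
\begin{equation}\label{eq:Rzero}
 s_j\to s\text{ in }E,\quad s_j\ne s\qquad\Rightarrow\qquad\cR(\gamma(s_j))\to0 .
\end{equation}

\begin{definition}[Paths]
The map $\gamma$ is a \emph{path} if $L(E^-,E^+)<\infty$,
$\vartheta\in\Csd(E,X)$ takes its values in a sublevel, and $\sft$ is
continuous, nondecreasing, and maps $E$ onto an interval or a point.
\end{definition}

Along a path, $\sft$ has the same value at the two ends of a hole. By
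\eqref{eq:Rzero} and Lemma \ref{le:elem} ii),
\begin{equation}\label{eq:iso}
 \gamma(s)\text{ is stable whenever $s$ is not isolated in }E.
\end{equation}
Call a time $r$ \emph{regular} if it is interior to $\sft(E)$ and has only
one preimage $s$; in that case put $p(r):=\cP(\gamma(s))$. By
monotonicity, all but countably many $r\in\sft(E)$ are regular. By
compactness, preimages of times converging to a regular $r$ converge to
its preimage $s$. Hence $s$ is not isolated and $\gamma(s)$ is stable. By
Lemma \ref{le:elem} ii), the bounded function $p$ is upper semicontinuous
on the set of regular times, and so it is integrable.

\begin{theorem}\label{thm:lower}
For every path and all $a\le b$ in $E$,
\begin{equation}\label{eq:lower}
 \cE(\gamma(a))+\int_{\sft(a)}^{\sft(b)}p(r)\rmd r\le\cE(\gamma(b))+L(a,b).
\end{equation}
In particular, for all $t\in[0,T]$ and $x,y\in X$,
\begin{equation}\label{eq:clower}
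 \cE(t,x)-\cE(t,y)\le\sfc(t,x,y).
\end{equation}
\end{theorem}
\begin{proof}
Transitions of finite cost at time $t$ are paths with $\sft\equiv t$, so
\eqref{eq:clower} follows from \eqref{eq:lower}. By restricting the path,
it is enough to prove \eqref{eq:lower} for the pair $E^-,E^+$. Fix
$\eps>0$ and consider the l.s.c.\ function
\[
 f(s):=\cE(\gamma(s))-\int_{\sft(E^-)}^{\sft(s)}\big(p(r)-2\eps\big)\rmd r .
\]
We claim that for each $b\in E\setminus\{E^-\}$ there is $a<b$ in $E$ with
\begin{equation}\label{eq:step}
 f(a)\le f(b)+(1+\eps)L(a,b).
\end{equation}

\emph{Case 1: $b$ is the right end of a hole $(a,b)$.} Then
$\sft(a)=\sft(b)$, and \eqref{eq:Rineq} gives $f(a)\le f(b)+L(a,b)$.

\emph{Case 2: $b$ is a limit of points $a<b$ with $\gamma(a)$ stable.} Then
$\gamma(b)$ is stable. Take such an $a$ close enough to $b$ and put
$h:=\sft(b)-\sft(a)$. By \hyp{B.3}, \eqref{eq:super} and Lemma
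\ref{le:elem} ii), respectively,
\begin{align*}
 \cE(\gamma(a))&\le\cE(\sft(a),\vartheta(b))+(1+\eps)\,\sfd(\vartheta(a),\vartheta(b)),\\
 \cE(\sft(a),\vartheta(b))&\le\cE(\gamma(b))-h\,\cP(\gamma(b))+\eps h,\\
 \int_{\sft(a)}^{\sft(b)}p(r)\rmd r&\le h\,\cP(\gamma(b))+\eps h.
\end{align*}
Adding these inequalities gives \eqref{eq:step}.

\emph{Case 3: neither of the above.} Then $\gamma$ is unstable throughout
$E\cap[a,b)$ for some $a<b$ in $E$. By \eqref{eq:iso} this set consists of
isolated points of $E$, so it is a sequence $a=a_0<a_1<\cdots$ converging
to $b$. Case 1, applied to the holes between $a_0$ and $a_j$, gives
$f(a)\le f(a_j)+L(a,b)$. Since $f(a_j)\to f(b)$ by \eqref{eq:Rzero} and
Lemma \ref{le:elem} ii), the claim follows.

Now let
\[
 A:=\{s\in E:f(s)\le f(E^+)+(1+\eps)L(s,E^+)\}.
\]
This set contains $E^+$. It also contains its infimum $b$, because $f$ is
l.s.c.\ and $L(\cdot,E^+)$ is nonincreasing. If $b>E^-$, then
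\eqref{eq:step} and the additivity of $L$ give a smaller element of $A$,
which is impossible. So $E^-\in A$, and we let $\eps\downarrow0$.
\end{proof}

\section{Convergence of the discrete approximations}\label{sec:conv}

\subsection{Discrete estimates}\label{ss:discrete}

Define the \emph{nodes} $z^n_k:=(s^n_k,t^n_k,U^n_k)$ by
\begin{equation}\label{eq:s}
 s^n_k:=t^n_k+\sum_{j<n}\Big(\sfD(U^j_k,U^{j+1}_k)+\cR(t^{j+1}_k,U^j_k)\Big).
\end{equation}
By minimality, the $j$-th summand equals
$\cE(t^{j+1}_k,U^j_k)-\cE(t^{j+1}_k,U^{j+1}_k)$. Setting
$\underline U_k(r):=U^j_k$ for $r\in[t^j_k,t^{j+1}_k)$, we obtain from
\eqref{eq:time}
\begin{equation}\label{eq:disc}
 \cE(t^n_k,U^n_k)+s^n_k-t^n_k
 =\cE(0,U^0_k)+\int_0^{t^n_k}\cP(r,\underline U_k(r))\rmd r.
\end{equation}
Minimality, the triangle inequality and \eqref{eq:time} also give
\[
 \cF(t^{j+1}_k,U^{j+1}_k)\le\cF(t^{j+1}_k,U^j_k)
 \le\mathrm e^{C_P(t^{j+1}_k-t^j_k)}\cF(t^j_k,U^j_k).
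\]
By \eqref{eq:data}, all the $U^n_k$ therefore lie in one sublevel $K$, and
then \eqref{eq:disc} bounds $s^n_k$. So all the nodes lie in a
sequentially compact set $[0,C]\times[0,T]\times K$. The time, energy and
stability of a point $(s,t,x)$ will be those of $(t,x)$.

\subsection{Compactness}\label{ss:compact}

Let $\sfs_k(0):=0$ and $\sfs_k(t):=s^n_k$ for $t\in(t^{n-1}_k,t^n_k]$. For
every rational $q$, choose an index $n_k(q)$ minimizing $|s^n_k-q|$. By
Helly's theorem for bounded monotone real functions and a diagonal
argument, we pass to a subsequence along which
\begin{equation}\label{eq:extract}
 \sfs_k\to\sfs\text{ pointwise on }[0,T],\qquad
 z_k^{n_k(q)}\text{ converges for every }q\in\mathbb Q.
\end{equation}
This will be the subsequence of Theorem \ref{thm:main}.

Let $\Gamma$ be the set of limits of convergent sequences
$(z_k^{n_k})_k$, and let $\Gamma^*\supset\Gamma$ be the set of cluster
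points of arbitrary sequences $(z_k^{n_k})_k$. By first countability,
$z\in\Gamma$ if and only if each neighborhood of $z$ contains a node
$z^n_k$ for all large $k$. Hence $\Gamma$ is closed, and its projection
\[
 E:=\{s:(s,t,x)\in\Gamma\text{ for some }t,x\}
\]
is compact. \emph{The set $\Gamma^*$ has the same projection.} Indeed, if
$(s,t,x)\in\Gamma^*$, then for every rational $q$ the number
$\lim_k s_k^{n_k(q)}\in E$ lies within $|s-q|$ of $q$, and we let $q\to s$.

Write $z\prec z'$ if $z_k^{m_k}\to z$ and $z_k^{n_k}\to z'$ along a common
subsequence, for some indices $m_k<n_k$. Two distinct points
$z\in\Gamma$, $z'\in\Gamma^*$ are limits along a common subsequence, with
eventually distinct indices. So they satisfy $z\prec z'$ or $z'\prec z$.

\begin{lemma}[The two-point inequality]\label{le:two}
If $(a,t,x)\prec(b,t',y)$, then $t\le t'$ and
\begin{equation}\label{eq:two}
 t'-t+\sfd(x,y)+\cR(t,x)\le b-a.
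\end{equation}
If $(a,b)$ is a hole of $E$, the same holds with $\sfD$ in place of $\sfd$.
\end{lemma}
\begin{proof}
We work along the subsequence in the definition of $\prec$ and drop the
index $k$. Clearly $t\le t'$. By \eqref{eq:s},
\begin{equation}\label{eq:twod}
 t^n-t^m+\sum_{m\le j<n}\sfD(U^j,U^{j+1})+\cR(t^{m+1},U^m)\le s^n-s^m.
\end{equation}
The sum is at least $\sfd(U^m,U^n)$ and $t^{m+1}\to t$, so \eqref{eq:two}
follows by lower semicontinuity.

If $(a,b)$ is a hole, let $j$ be the last index with $s^j\le(a+b)/2$. Then
$m\le j<n$ for large $k$. All cluster points of $s^j$ and $s^{j+1}$ lie in
$E\cap[a,b]=\{a,b\}$, so $s^j\to a$ and $s^{j+1}\to b$. Along a further
subsequence, $U^j\to x'$ and $U^{j+1}\to y'$. Since
$\sfd(U^m,U^j)\le s^j-s^m\to0$, we have $\sfd(x,x')=0$, and in the same
way $\sfd(y',y)=0$. By \eqref{eq:B1},
\[
 \sfD(x,y)\le\sfD(x',y)\le\sfD(x',y')\le\liminf\sfD(U^j,U^{j+1}),
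\]
and we pass to the limit in \eqref{eq:twod} again.
\end{proof}

The case $a=b$ of \eqref{eq:two}, together with Lemma \ref{le:elem} i),
gives the following alternative.
\begin{equation}\label{eq:fibre}
\parbox{0.85\textwidth}{\emph{If $z\in\Gamma$ and $z'\in\Gamma^*$ are
distinct and lie over the same $s\in E$, then they have the same time,
exactly one of them is stable, and that one has strictly smaller
energy.}}
\end{equation}
In particular, all points of $\Gamma^*$ over $s$ have a common time
$\sft(s)$. For each $s\in E$ we choose a point
$(s,\sft(s),\vartheta(s))\in\Gamma$, \emph{taking a stable one whenever
possible}, and we set $\gamma:=(\sft,\vartheta)$.

\begin{proposition}\label{prop:path}
The map $\gamma$ is a path with $\sft(E)=[0,T]$ and $\gamma(0)=(0,u_0)$, and
\begin{equation}\label{eq:upper}
 L(0,s)\le s-\sft(s)\qquad\text{for all }s\in E.
\end{equation}
\end{proposition}
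\begin{proof}
Every $t\in[0,T]$ is the time of a cluster point of nodes, so
$\sft(E)=[0,T]$. The point $z_0:=(0,0,u_0)=\lim_k z^0_k$ satisfies
$z_0\prec z$ for every other $z\in\Gamma$. If such a $z$ lies over $0$,
then $z_0$ is stable by \eqref{eq:two} and $z$ is not, by
\eqref{eq:fibre}. In any case $\gamma(0)=(0,u_0)$.

For $a<b$ in $E$ we have $(a,\gamma(a))\prec(b,\gamma(b))$, because
\eqref{eq:two} excludes the opposite relation. So $\sft$ is nondecreasing
and $1$-Lipschitz, and $\sfd(\vartheta(a),\vartheta(b))\le b-a$. Let
$P\subset E\cap[0,s]$ be a finite set containing $0$ and $s$. Summing the
inequalities of Lemma \ref{le:two} over consecutive points of $P$, we get
\[
 \var(\vartheta,P)+\sum_{(a,b)\in\Holes(E),\ a,b\in P}
 \delta(\vartheta(a),\vartheta(b))
 +\sum_{a\in P\setminus\{s\}}\cR(\gamma(a))\le s-\sft(s).
\]
The three terms increase with $P$, and their suprema are the three terms
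of $L(0,s)$. This proves \eqref{eq:upper}.

It remains to show that $\vartheta:E\to K$ is continuous. Let $s_j\to s$
with $s_j\ne s$, and let $x$ be a cluster point of $\vartheta(s_j)$. The
point $(s,\sft(s),x)$ belongs to the closed set $\Gamma$, and it is stable
by \eqref{eq:Rzero} and \hyp{C.1}. By our choice $\gamma(s)$ is then
stable too, and \eqref{eq:fibre} gives $x=\vartheta(s)$. Since $K$ is
sequentially compact, $\vartheta(s_j)\to\vartheta(s)$.
\end{proof}

\subsection{Limit energy-dissipation balance}\label{ss:balance}

\begin{proposition}\label{prop:balance}
For every $s\in E$,
\begin{equation}\label{eq:balance}
 L(0,s)=s-\sft(s),\qquad
 \cE(\gamma(s))+L(0,s)=\cE(0,u_0)+\int_0^{\sft(s)}p(r)\rmd r.
\end{equation}
If $s_k^{n_k}\to s$, then $(t_k^{n_k},U_k^{n_k})\to\gamma(s)$ and
$\cE(t_k^{n_k},U_k^{n_k})\to\cE(\gamma(s))$.
\end{proposition}
\begin{proof}
\textbf{The power.} Let $r$ be a regular time with preimage $a$, and let
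$t^{j_k}_k\le r<t_k^{j_k+1}$. All cluster points of $z_k^{j_k}$ and
$z_k^{j_k+1}$ have time $r$, so they lie over $a$. Therefore
\[
 \cR(t_k^{j_k+1},U_k^{j_k})\le s_k^{j_k+1}-s_k^{j_k}\to0,
\]
and the cluster points of $z_k^{j_k}$ are stable. Since $\gamma(a)$ is also
stable, \eqref{eq:fibre} shows that
$\underline U_k(r)=U_k^{j_k}\to\vartheta(a)$. By Lemma \ref{le:elem} ii),
$\limsup_k\cP(r,\underline U_k(r))\le p(r)$.

\textbf{The energy.} Let $s_k^{n_k}\to s$; then $t_k^{n_k}\to\sft(s)$ by the
definition of $\sft$. We apply Fatou's lemma to the uniformly bounded
integrands in \eqref{eq:disc}, and then use \eqref{eq:upper} and
\eqref{eq:lower}:
\begin{equation}\label{eq:chain}
\begin{aligned}
 \limsup_k\cE(t_k^{n_k},U_k^{n_k})
 &\le\cE(0,u_0)+\int_0^{\sft(s)}p(r)\rmd r-\big(s-\sft(s)\big)\\
 &\le\cE(0,u_0)+\int_0^{\sft(s)}p(r)\rmd r-L(0,s)\ \le\ \cE(\gamma(s)).
\end{aligned}
\end{equation}
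We may choose nodes converging to $(s,\gamma(s))\in\Gamma$. Lower
semicontinuity of $\cE$ then forces equality throughout, which is
\eqref{eq:balance}.

\textbf{The states.} By \eqref{eq:chain} and lower semicontinuity, every
point of $\Gamma$ over $s$ has energy at most $\cE(\gamma(s))$. By
\eqref{eq:fibre} and the choice of $\vartheta$, any such point other than
$(s,\gamma(s))$ would have strictly larger energy. So $\Gamma$ is a graph
over $E$.

The same reasoning applies to every subsequence, since \eqref{eq:extract}
is inherited. The set of limits of a subsequence lies between $\Gamma$
and $\Gamma^*$ and is again a graph over $E$, so it equals $\Gamma$. Hence
$\Gamma^*=\Gamma$, and $s_k^{n_k}\to s$ implies
$z_k^{n_k}\to(s,\gamma(s))$. The energies converge by \eqref{eq:chain} and
lower semicontinuity.
\end{proof}

\subsection{Convergence: proof of Theorem \ref{thm:main}}\label{ss:end}

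The function $\sfs$ of \eqref{eq:extract} satisfies $\sfs(0)=0$,
$\sfs(t)\in E$ and $\sft(\sfs(t))=t$; in particular it is strictly
increasing. Define
\[
 u:=\vartheta\circ\sfs.
\]
Then $u(0)=u_0$, and \eqref{eq:conv} follows from Proposition
\ref{prop:balance}, since $\cE$ is uniformly Lipschitz in time on $K$.
Because $\vartheta\in\Csd(E,X)$ has finite variation, $u$ is regulated and
has finite variation, with $u(t\pm)=\vartheta(\sfs(t\pm))$ and
$\sft(\sfs(t\pm))=t$.

\medskip\noindent\textbf{Jumps and stability.}
Let $a<b$ in $E$ with $\sft(a)=\sft(b)=t$. The restriction of $\vartheta$ to
$E\cap[a,b]$ is a transition of cost $L(a,b)$. By \eqref{eq:balance} this
cost equals the drop in energy, so by \eqref{eq:clower} the transition is
optimal:
\begin{equation}\label{eq:jump}
 \sfc(t,\vartheta(a),\vartheta(b))=L(a,b)
 =\cE(t,\vartheta(a))-\cE(t,\vartheta(b))=b-a>0.
\end{equation}
In particular $\vartheta(a)\ne\vartheta(b)$. Hence, if $t\notin\Ju$, the
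strictly increasing function $\sfs$ is continuous at $t$, and $\sfs(t)$ is
not isolated in $E$. Now \eqref{eq:iso} gives \eqref{S}.

\medskip\noindent\textbf{Energy balance.}
At regular times $p(r)=\cP(r,u(r))$. By \eqref{eq:balance}, it therefore
suffices to show that $L(0,\sfs(t))=\varC(u,[0,t])$. Let
$E_t:=E\cap[0,\sfs(t)]$, and let $Z\subset E_t$ be the closure of
$\sfs([0,t])$. The holes of $Z$ are the nonempty intervals among
\[
 (\sfs(r-),\sfs(r)),\quad0<r\le t,\qquad\text{and}\qquad
 (\sfs(r),\sfs(r+)),\quad0\le r<t.
\]
Since $\vartheta$ is continuous and $\sfd$ is l.s.c.,
$\var(\vartheta,Z)=\var(u,[0,t])$. By additivity, adding $E\cap(a,b)$ to $Z$
for a hole $(a,b)$ of $Z$ increases the variation by
$\var(\vartheta,E\cap[a,b])-\sfd(\vartheta(a),\vartheta(b))$. Every finite
subset of $E_t$ is covered after finitely many such additions, so
\[
 \var(\vartheta,E_t)=\var(u,[0,t])+\sum_{(a,b)\in\Holes(Z)}
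 \Big(\var(\vartheta,E\cap[a,b])-\sfd(\vartheta(a),\vartheta(b))\Big).
\]
Each of the remaining nonzero terms of $L(0,\sfs(t))$ is attached to a hole
of $E_t$: by \eqref{eq:iso}, a point $s<\sfs(t)$ with $\cR(\gamma(s))>0$ is
the left end of one. Each hole of $E_t$ lies in exactly one hole of $Z$.
Adding these terms to both sides gives
\[
 L(0,\sfs(t))=\var(u,[0,t])+\sum_{(a,b)\in\Holes(Z)}
 \Big(L(a,b)-\sfd(\vartheta(a),\vartheta(b))\Big).
\]
By \eqref{eq:jump} and \eqref{eq:varC}, the right-hand side is
$\varC(u,[0,t])$. This proves \eqref{E}.

\medskip\noindent\textbf{Nondegeneracy.}
If \eqref{eq:nondeg} fails at $t$, there are $a<b$ as in \eqref{eq:jump}
with $\sfd(\vartheta(a),\vartheta(b))=0$. Suppose that $a>0$. Then
$\vartheta(a)$ minimizes $\cE(t,\cdot)+\sfD(x,\cdot)$ for some $x$. Indeed,
if $\gamma(a)$ is stable we take $x=\vartheta(a)$. Otherwise $a$ is the
right end of a hole $(a',a)$ by \eqref{eq:iso}, and we take
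$x=\vartheta(a')$, for which \eqref{eq:jump} reads
\[
 \cE(t,\vartheta(a))+\sfD(x,\vartheta(a))=\cE(t,x)-\cR(t,x).
\]
By \eqref{eq:B1} we have $\sfD(x,\vartheta(b))\le\sfD(x,\vartheta(a))<\infty$,
so minimality gives $\cE(t,\vartheta(a))\le\cE(t,\vartheta(b))$. This
contradicts \eqref{eq:jump}. Thus $a=0$, so $t=0$ and $\vartheta(a)=u_0$,
and \eqref{eq:jump} shows that \eqref{eq:u0} fails.

Finally, \eqref{eq:u0} is obvious if $\sfd$ separates points. It holds if
$(0,u_0)$ is stable, because $\sfd(u_0,y)=0$ implies $\sfD(u_0,y)=0$ by
\eqref{eq:B1}. \qed

\end{document}
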